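\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\CC{{\mathbf C}}
\def\QQ{{\mathbf Q}}
\def\RR{{\mathbf R}}
\def\PP{{\mathbf P}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\def\LL{{\mathcal L}}
\def\OO{{\mathcal O}}
\def\ft{{\mathfrak t}}
\def\fk{{\mathfrak k}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dv}{div}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{A recursion for the Donaldson invariants of $\CC\PP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
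\maketitle

\section*{Introduction}

Let $P=\CC\PP^2$, and for $n\ge2$ let $M_n$ be the moduli space of
semistable rank-2 sheaves on $P$ with $c_1=0$ and $c_2=n$. The jumping
lines of such a sheaf $F$ are the points of a curve $J(F)$ of degree $n$
in the dual plane. This defines the Barth map $f_n\colon M_n\to P_n$ to
the projective space of all curves of degree $n$. With $\alpha$ the
pullback of the hyperplane class, the Donaldson invariants of $P$ are the
numbers
\[
q_{4n-3}=\int_{M_n}\alpha^{4n-3}.
\]
Barth's work \cite{Barth} gives $q_5=1$ and $q_9=3$, the latter being the
number of even theta characteristics on a smooth cubic. The next value,
$q_{13}=54$, was found by Le Potier, by Tikhomirov and Tyurin, and by Li
and Qin. The purpose of this note is to give a simple proof of the
following result of Ellingsrud, Le Potier and Str{\o}mme \cite{ELS}.

\begin{thm}\label{main}
$q_{17}=2540$ and $q_{21}=233208$.
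\end{thm}

In \cite{ELS}, Hulsbergen sheaves and a relation in the Picard group of
$M_6$ turn these numbers into Segre numbers on the Hilbert schemes of $6$
and $7$ points. Those are evaluated in \cite{ES} by Bott's formula, as
sums over $221$ and $429$ fixed points. Other approaches use wall-crossing
and blowup formulas \cite{KL}, together with machine localization
\cite{EG}, modular forms \cite{Go} or instanton counting \cite{GNY}.

We work on $M_n$ throughout, and all the arithmetic is displayed. The
spaces $H^1(P,F)$ form a bundle of rank $n-2$, so its Chern class
$c_{n-1}$ vanishes. We show that this is a linear equation for $q_{4n-3}$.
Let $c_k$ be the Chern classes of this bundle, and let $p$ be the second
Chern class of the universal sheaf restricted to a point of $P$. For
$k+2b\le 2n-4$ put
\[
e_n(k,b)=2^{k+2b}\,k!\int c_k\,p^b\,\alpha^{4n-3-k-2b}.
\]
The integral is made precise in definition~\ref{bracket}, and it is zero
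if $k$ or $b$ is negative. Thus
\begin{equation}\label{ends}
e_n(0,0)=q_{4n-3},\qquad e_n(n-1,0)=0\qquad(n\ge3).
\end{equation}

\begin{thm}\label{rec}
Let $n\ge3$ and $k,b\ge0$. If $1+2b\le 2n-6$ and $a=4n-5-2b$, then
\begin{equation}\label{R1}
n\,e_n(0,b+1)=e_n(0,b)+a(a-1)\,e_{n-1}(0,b)+32b\,e_{n-1}(0,b-1).
\end{equation}
If $k+2b\le 2n-6$ and $a=4n-4-k-2b$, then
\begin{multline}\label{R2}
e_n(k+1,b)=3e_n(k,b)+k\bigl[(n-1-k)\,e_n(k-1,b+1)\\
-a(a-1)\,e_{n-1}(k-1,b)-24b\,e_{n-1}(k-1,b-1)\bigr].
\end{multline}
\end{thm}

Starting from $q_9=3$, these relations give $q_{13}$, $q_{17}$, $q_{21}$
and all later values. Their proof has two steps: one integration by parts
(section~\ref{parts}), and a comparison of a sheaf with its subsheaves of
colength one (section~\ref{hecke}).

The identity obtained in the first step is a form of the first Virasoro
constraint for sheaves on a surface. These constraints were formulated by
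van Bree \cite{vB}, following work of Moreira, Oblomkov, Okounkov and
Pandharipande, and proved with Joyce's vertex algebras in
\cite{BLM,Bojko,LM}. We prove the one we need directly, in the manner
familiar from matrix models. The tools are Martin's passage to the maximal
torus \cite{Martin} and the fact that Jeffrey--Kirwan residues vanish on
derivatives \cite{BV}; both arguments are included. The second step uses
the Hecke correspondence as Ellingsrud, G\"ottsche and Lehn \cite{EGL} do
in rank one and Negu\c{t} \cite{Negut} does in general. Vanishing
statements like $c_{n-1}=0$ are known as Mumford relations, and they were
combined with Virasoro operators for one-dimensional sheaves in
\cite{KLMP}. The recursion itself appears to be new.

\begin{notation}
The hyperplane classes of $P$ and $P_n$ are $h$ and $H$, and evident
pullbacks are suppressed. Cohomology has rational coefficients, and a
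class in $H^{2d}$ is said to have degree $d$.
\end{notation}

\section{Monads}\label{monads}

Let $A$, $B$, $C$ be vector spaces of dimensions $n$, $n$, $n-2$. The
pairs of maps
\begin{equation}\label{monad}
A\otimes\OO_P(-1)\xrightarrow{\ \phi\ }B\otimes\Omega^1_P(1)
\xrightarrow{\ \psi\ }C\otimes\OO_P
\end{equation}
form the vector space $W=\Hom(A,B)^3\oplus\Hom(B,C)^3$, and the composite
$\psi\phi$ lies in $\Hom(A,C)^3$. On $W$ acts the group
\[
G=\{(g_A,g_B,g_C):(\det g_B)^2=\det g_A\det g_C\},
\]
a double cover of $(GL(A)\times GL(B)\times GL(C))/\CC^*$.

We use the standard construction of $M_n$ from these data
\cite{DLP,LP,King}; see \cite{Mai} for an account in this language.
\begin{itemize}
\item There is a character $\theta$ of $G$ such that the
$\theta$-(semi)stable points of $\{\psi\phi=0\}$ are exactly the monads
\eqref{monad} whose cohomology $F$ is (semi)stable. The quotient is $M_n$.
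\item The monad depends functorially on $F$, also in families. The spaces
$A$, $B$, $C$ are $H^1(F(-2))$, $H^1(F(-1))$, $H^1(F)$, and $\phi$ is
given by multiplication with linear forms. Viewing $\phi$ as a square
matrix of linear forms on the dual plane, $\det\phi$ is the equation of
$J(F)$.
\item At a stable monad the stabilizer is $\{\pm1\}$, and the differential
of $(\phi,\psi)\mapsto\psi\phi$ is onto, its cokernel being
$\Ext^2(F,F)=0$.
\end{itemize}

Let $\Sigma_n\subset P_n$ be the set of unions of $n$ lines, which has
dimension $2n$, and put $U_n=f_n^{-1}(P_n\setminus\Sigma_n)$. Every sheaf
in $U_n$ is slope stable. Indeed, a semistable sheaf which is not slope
stable is an extension of the ideal sheaves of two finite subschemes. It
is trivial on all lines missing these, so its curve lies in $\Sigma_n$.

In particular $U_n$ is smooth of dimension $4n-3$. We regard it as the
orbifold quotient by $G$, which classifies sheaves with trivialized
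determinant. This does not change its rational cohomology, and integrals
will be taken over the underlying manifold. Now $A$, $B$, $C$ define
bundles $\A$, $\B$, $\C$ on $U_n$, and \eqref{monad} defines a universal
sheaf $\F$ on $U_n\times P$.

For $a\ge2n+1$ we have $H^{2a}(P_n,\Sigma_n)=H^{2a}(P_n)$, so $H^a$ lifts
uniquely to a class with compact support on $P_n\setminus\Sigma_n$. As
$f_n$ is proper, this makes $\alpha^a$ a class with compact support on
$U_n$.

\begin{defn}\label{bracket}
For a class $\gamma$ of degree $d\le2n-4$ on $U_n$, put
\[
\br{\gamma}_n=\int_{U_n}\gamma\,\alpha^{4n-3-d}.
\]
\end{defn}

So $\br{1}_n=q_{4n-3}$ and $e_n(k,b)=2^{k+2b}k!\,\br{c_kp^b}_n$, where
$c_k=c_k(\C)$.

Let $x_i$, $y_j$, $z_l$ be the Chern roots of $\A$, $\B$, $\C$, and let
$X_m$, $Y_m$, $Z_m$ be their $m$-th power sums. We treat the roots as
variables subject to the single relation
\[
2Y_1-X_1-Z_1=0,
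\]
that is, as linear forms on the Lie algebra $\ft$ of a maximal compact
torus $T\subset G$. A polynomial which is \emph{symmetric} in each of the
three sets of variables defines a class on $U_n$. The equation of $J(F)$
shows that $\alpha=Y_1-X_1$. From the monad,
\[
\ch\F=(2\ch\B-\ch\A-\ch\C)-h\,(\ch\B-\ch\A)-\tfrac12h^2(\ch\A+\ch\B).
\]
Hence $c_1(\F)=0$, and the next three Chern classes of $\F$ are $-\ch_2$,
$2\ch_3$ and $\frac12\ch_2^2-6\ch_4$. We write them as
\[
c_2(\F)=p+\alpha h+nh^2,\quad
c_3(\F)=\delta_3+\delta_2h+\delta_1h^2,\quad
c_4(\F)=\dots+\varepsilon h^2,
\]
where
\begin{equation}\label{classes}
\begin{gathered}
p=\tfrac12(X_2+Z_2)-Y_2,\qquad
\varepsilon=\tfrac12\alpha^2+np+\tfrac32(X_2+Y_2),\\
\delta_1=-X_1-Y_1,\qquad \delta_2=X_2-Y_2,\qquad
\delta_3=\tfrac13(2Y_3-X_3-Z_3).
\end{gathered}
\end{equation}
Note also that $c_1=Z_1=\frac32\alpha-\frac12\delta_1$.

\section{Integration by parts}\label{parts}

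Let $\partial$ be the derivation with
\[
\partial t=t^2+p\qquad\text{for each of the variables }t=x_i,\ y_j,\ z_l.
\]
It sends $2Y_1-X_1-Z_1$ to $-2p+2p=0$, so it is a vector field on $\ft$.
From \eqref{classes}, and because $c_k$ is the $k$-th elementary symmetric
function of $n-2$ variables, we get
\begin{equation}\label{der}
\begin{gathered}
\partial\alpha=-\delta_2,\qquad \partial p=-3\delta_3,\qquad
3\,\partial\delta_1=\alpha^2-4np-2\varepsilon,\\
\partial c_k=(\tfrac32\alpha-\tfrac12\delta_1)\,c_k-(k+1)\,c_{k+1}
+(n-1-k)\,p\,c_{k-1}.
\end{gathered}
\end{equation}

\begin{prop}\label{vir}
Let $\gamma$ be a homogeneous symmetric polynomial of degree $d\le2n-6$,
and put $a=4n-4-d$. Then
\[
\br{\partial\gamma}_n-a\br{\delta_2\gamma}_n+2\br{\delta_1\gamma}_n=0.
\]
\end{prop}

To prove this we move the integrals to a toric variety. Let $K\supset T$
be a maximal compact subgroup of $G$, and let $\mu\colon W\to\fk^*$ be the
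moment map. Its component in $\ft^*$ is $\mu_T(w)=\sum|w_j|^2\chi_j$,
where $\chi_1,\dots,\chi_m$ are the weights of $W$. These span $\ft^*$ and
lie in an open half-space, so $\mu_T$ is proper. For a general
$\eta\in\ft^*$ close to $\theta$, the quotient $V=\mu_T^{-1}(\eta)/T$ is a
compact toric orbifold, and every polynomial on $\ft$ defines a class on
$V$. Put
\begin{gather*}
\Pi=\prod\chi_j=\prod(y_j-x_i)^3\prod(z_l-y_j)^3,\\
E=\prod_{i\ne i'}(x_i-x_{i'})\prod_{j\ne j'}(y_j-y_{j'})
\prod_{l\ne l'}(z_l-z_{l'})\prod(z_l-x_i)^3 .
\end{gather*}
The complex dimension of $V$ is $D=m-\dim\ft=4n-3+\deg E$.

\begin{lem}\label{abel}
There is a constant $\kappa$ such that
$\br{\gamma}_n=\kappa\int_V\gamma\,\alpha^{4n-3-d}E$ for all symmetric
$\gamma$ of degree $d\le2n-4$.
\end{lem}

\begin{proof}
This is the argument of \cite[thm.~B]{Martin}. Let $\lambda=0$ be the
equations of a general linear subspace $\Lambda\subset P_n$ of codimension
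$2n+1$. It misses $\Sigma_n$ and, by Bertini's theorem, it is transverse
to $f_n$. So $N=f_n^{-1}(\Lambda)$ is a compact submanifold of $U_n$, and
$\br{\gamma}_n=\int_N\gamma\,\alpha^{2n-4-d}$. Consider the proper map
\[
s=(\mu,\ \psi\phi,\ \lambda(\det\phi))\colon
W\longrightarrow\fk^*\oplus\Hom(A,C)^3\oplus\CC^{2n+1}.
\]
By the Kempf--Ness theorem \cite[\S6]{King}, $\mu^{-1}(\theta)$ consists
of semistable points and meets each stable $G$-orbit in one $K$-orbit.
Therefore $s^{-1}(\theta,0,0)/T$ is a bundle over $N$ with fibre $K/T$.
The product of the positive roots is the Euler class of the tangent bundle
along the fibres, so its integral over a fibre is $\chi(K/T)\ne0$.

The value $(\theta,0,0)$ is regular. Indeed, at a point of its preimage
the last two components of $s$ are submersive, their zero set is
$G$-invariant, and $\mu$ is submersive along the $G$-orbit because the
stabilizer is finite. So $(\eta,0,0)$ is also regular, and the two fibres
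are $T$-equivariantly diffeomorphic. But $s^{-1}(\eta,0,0)/T$ is the
transverse zero locus in $V$ of the section formed by the off-diagonal
part of $\mu$, by $\psi\phi$ and by $\lambda(\det\phi)$. Its class is the
product of the negative roots with $\prod(z_l-x_i)^3\,\alpha^{2n+1}$.
Multiply this by the positive roots and by $\gamma\,\alpha^{2n-4-d}$, and
integrate.
\end{proof}

\begin{lem}\label{stokes}
Let $t_i$ be linear coordinates on $\ft$. Suppose that $g$ and $g_i$ are
homogeneous polynomials of degrees $D$ and $D+1$ with
\[
\frac g\Pi=\sum_i\frac{\partial}{\partial t_i}\Bigl(\frac{g_i}\Pi\Bigr).
\]
Then $\int_Vg=0$.
\end{lem}

\begin{proof}
Let $v(\xi)\,d\xi$ be the image of Lebesgue measure under the map
$\RR_{\ge0}^m\to\ft^*$, $u\mapsto\sum u_j\chi_j$. Its Laplace transform is
$\prod_j\int_0^\infty e^{-u\chi_j}du=1/\Pi$. Write $g(\nabla)$ for $g$
viewed as a differential operator on $\ft^*$ with constant coefficients.
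Since the Laplace transform is injective, the hypothesis says that
\[
g(\nabla)v=-\sum_i\xi_i\cdot g_i(\nabla)v
\]
as distributions. For $\xi$ near $\eta$, the number $v(\xi)$ is the volume
of the moment polytope of $V$ for the K\"ahler class $\xi$. It is
therefore a fixed positive multiple of $\int_V\xi^D/D!$ \cite{DH}, a
polynomial of degree $D$ in $\xi$. So near $\eta$ the right hand side is
zero, while the left hand side is a positive multiple of $\int_Vg$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{vir}]
As $\partial$ kills the equation of $\ft$, its divergence may be computed
in the variables $x_i,y_j,z_l$. The partial derivatives of $p$ add up to
$X_1+Z_1-2Y_1=0$, and $\partial\log(t-t')=t+t'$ for any two of the
variables. Hence
\begin{align*}
\dv\partial&=2(X_1+Y_1+Z_1),\\
\partial\log E&=2(n-1)(X_1+Y_1)+2(n-3)Z_1+3(n-2)X_1+3nZ_1,\\
\partial\log\Pi&=3n(X_1+Y_1)+3(n-2)Y_1+3nZ_1.
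\end{align*}
Substituting $Z_1=2Y_1-X_1$, we find
$\dv\partial+\partial\log(E/\Pi)=2\delta_1$. For $f=\gamma\alpha^a$ this
gives
\[
\frac{(\partial f+2\delta_1f)E}{\Pi}
=\sum_i\frac{\partial}{\partial t_i}
\Bigl(\frac{fE\cdot\partial(t_i)}{\Pi}\Bigr).
\]
So $\int_V(\partial f+2\delta_1f)E=0$ by lemma~\ref{stokes}. Now
$\partial f=(\partial\gamma)\alpha^a-a\delta_2\gamma\alpha^{a-1}$, and
lemma~\ref{abel} applies to each term.
\end{proof}

\section{Elementary modifications}\label{hecke}

The classes $\delta_i$ and $\varepsilon$ are supported on the sheaves
which are not locally free, and we now evaluate them in terms of
$U_{n-1}$. Let $n\ge3$, and mark objects on $U_{n-1}$ with a prime.
Consider non-split sequences
\begin{equation}\label{mod}
0\to F\to F'\to L\to0,
\end{equation}
where $L$ has length one and is supported at a point $o\in P$. The sheaves
$F$ and $F'$ have the same determinant, and if one of them is torsion free
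and slope stable, so is the other. In that case there are exact sequences
\begin{equation}\label{coh}
0\to L(j)\to H^1(F(j))\to H^1(F'(j))\to0,\qquad j=-2,-1,0.
\end{equation}
They show that $J(F)$ is the sum of $J(F')$ and the line dual to $o$. Thus
$F\in U_n$ if and only if $F'\in U_{n-1}$. Let $Q$ be the space of such
sequences, with its proper projections
\[
U_n\times P\xleftarrow{\ \rho\ }Q\xrightarrow{\ \pi\ }U_{n-1}\times P.
\]
The quotients $L$ form a line bundle $\LL$ on $Q$. Put $\ell=c_1(\LL)$.

\begin{lem}\label{push}
$Q$ is smooth of dimension $4n-4$, and
\[
\pi_*1=0,\quad\pi_*\ell=1,\quad
\rho_*1=c_3(\F),\quad\rho_*(3h-\ell)=c_4(\F).
\]
\end{lem}

\begin{proof}
The monad gives a resolution
$0\to\A(-h)\xrightarrow{\phi}\K\to\F\to0$, where $\K=\ker\psi$ is a bundle
of rank $n+2$. By means of $\pi$, the space $Q$ is the zero locus of
$\A'(-h)\to\LL$ on the bundle of one-dimensional quotients of $\K'$. On
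the other hand, the resolution shows that
$\Ext^1(\CC_o,F)=\ker\phi(o)\otimes\omega_P^{-1}$. So by means of $\rho$,
the space $Q$ is the zero locus of $\OO(-1)\to\K$ on the bundle of lines
in $\A(-h)$, and $\OO(-1)=\LL(-3h)$ on $Q$. Both loci have expected
dimension $4n-4$.

Both are cut out transversally, because for a slope stable $F$ the
derivative of $\phi(o)$,
\[
\Ext^1(F,F)\to\Hom(\ker\phi(o),\coker\phi(o)),
\]
is onto. Indeed, the target is the fibre at $o$ of the finite length sheaf
$\mathcal Ext^1(F,F)$. All sections of this sheaf lift to $\Ext^1(F,F)$,
since $H^2(\mathcal End\,F)=H^2(\mathcal End\,F^{\vee\vee})=0$ by Serre
duality and stability.

The first two formulas now hold because $\pi$ is generically a
$\PP^1$-bundle. For the others, put $\zeta=c_1(\OO(1))$. The class of $Q$
in the bundle of lines is $\sum c_i(\K)\zeta^{n+2-i}$, and therefore
$\rho_*\zeta^j=c_{3+j}(\K-\A(-h))=c_{3+j}(\F)$.
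\end{proof}

By \eqref{coh}, the Chern roots of $\A$, $\B$, $\C$ on $Q$ are those of
$\A'$, $\B'$, $\C'$ together with $\ell-2h$, $\ell-h$, $\ell$,
respectively. So on $Q$ we have
\begin{equation}\label{pull}
\begin{gathered}
\alpha=\alpha'+h,\qquad p=p'+h^2,\\
c_k=c_k'+\ell\,c_{k-1}',\qquad \delta_1=\delta_1'+3h-2\ell.
\end{gathered}
\end{equation}
For $a\ge2n+1$, the binomial expansion of $\alpha^a=(\alpha'+h)^a$ is
valid with compact supports. This is because it is pulled back from
$P_{n-1}\times P$, where classes of degree $a$ lift uniquely to the
cohomology relative to the $2n$-dimensional subvariety
$\Sigma_{n-1}\times P$.

\begin{proof}[Proof of theorem~\ref{rec}]
Let $\gamma$ be $c_k$ or $\delta_1$, and accordingly let $\bar\gamma$ be
$c'_{k-1}$ or $-2$, the coefficient of $\ell$ in \eqref{pull}. Suppose
that $\gamma p^b$ has degree $d\le2n-6$, and put $a=4n-4-d$, so that
$a-1\ge2n+1$. By lemma~\ref{push} and the projection formula,
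\[
\int_{U_n}\delta_i\,\gamma\,p^j\alpha^r
=\int_Qh^{i-1}\gamma\,p^j\alpha^r
=\int_{U_{n-1}\times P}h^{i-1}\,\bar\gamma\,(p'+h^2)^j(\alpha'+h)^r
\]
whenever $r\ge2n+1$. With the abbreviations
\[
R=\binom a2\br{\bar\gamma\,p^b}_{n-1},\qquad
S=b\,\br{\bar\gamma\,p^{b-1}}_{n-1},
\]
taking the coefficient of $h^2$ gives
\[
\br{\delta_1\gamma p^b}_n=R+S,\qquad
a\br{\delta_2\gamma p^b}_n=2R,\qquad
b\br{\delta_3\gamma p^{b-1}}_n=S.
\]
Since $\partial p=-3\delta_3$, proposition~\ref{vir} for $\gamma p^b$
reads $\br{p^b\partial\gamma}_n-3S-2R+2(R+S)=0$, that is,
\begin{equation}\label{key}
\br{p^b\,\partial\gamma}_n=S.
\end{equation}

Take first $\gamma=\delta_1$. The coefficient of $\ell$ in $2(3h-\ell)$ is
also $-2$, so the last formula of lemma~\ref{push} gives
$2\br{\varepsilon p^b}_n=R+S$ in the same way. By \eqref{der} and
\eqref{key},
\begin{align*}
4n\br{p^{b+1}}_n&=\br{p^b}_n-R-4S\\
&=\br{p^b}_n+a(a-1)\br{p^b}_{n-1}+8b\br{p^{b-1}}_{n-1}.
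\end{align*}
Multiplied by $4^b$, this is \eqref{R1}. For $\gamma=c_k$, we get from
\eqref{der} and \eqref{key}
\[
(k+1)\br{c_{k+1}p^b}_n=\tfrac32\br{c_kp^b}_n
+(n-1-k)\br{c_{k-1}p^{b+1}}_n-\tfrac12R-\tfrac32S.
\]
Multiplied by $2^{k+1+2b}k!$, this is \eqref{R2}.
\end{proof}

\section{The case $n\le5$}

For a fixed $n$ we write $q=q_{4n-3}$ and $e_{kb}=e_n(k,b)$. The case
$k=0$ of \eqref{R2} is $e_{1b}=3e_{0b}$, which we substitute everywhere.
For $n=3$, Barth's value gives $e_{00}=3$ and $e_{10}=9$.

For $n=4$, theorem~\ref{rec} says that
\begin{alignat*}{2}
e_{01}&=\tfrac14(q+110\cdot3),\\
e_{20}&=9q+2e_{01}-110\cdot3&&=\tfrac{19}2q-165,\\
e_{30}&=3e_{20}+2(3e_{01}-90\cdot9)&&=30(q-54).
\end{alignat*}
The last line vanishes by \eqref{ends}. So $q_{13}=54$, and then
$e_{10}=162$, $e_{01}=96$ and $e_{20}=348$.

For $n=5$ we therefore have
\begin{alignat*}{2}
e_{01}&=\tfrac15(q+210\cdot54)&&=\tfrac15q+2268,\\
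e_{02}&=\tfrac15(e_{01}+156\cdot96+32\cdot54)&&=\tfrac1{25}(q+94860),\\
e_{20}&=9q+3e_{01}-210\cdot54&&=\tfrac{48}5q-4536,\\
e_{21}&=9e_{01}+3e_{02}-156\cdot96-24\cdot54&&=\tfrac{48}{25}(q+8085),\\
e_{30}&=3e_{20}+2(6e_{01}-182\cdot162)&&=\tfrac{156}5q-45360,\\
e_{40}&=3e_{30}+3(e_{21}-156\cdot348)&&=\tfrac{2484}{25}(q-2540).
\end{alignat*}
As $e_{40}=0$, we obtain $q_{17}=2540$, the first assertion of
theorem~\ref{main}. The other values needed below are
\[
e_{10}=7620,\quad e_{01}=2776,\quad e_{11}=8328,\quad
e_{20}=19848,\quad e_{30}=33888.
\]

\section{The case $n=6$}

One more application of theorem~\ref{rec} gives
\begin{alignat*}{2}
e_{01}&=\tfrac16(q+342\cdot2540)&&=\tfrac16q+144780,\\
e_{02}&=\tfrac16(e_{01}+272\cdot2776+32\cdot2540)&&=\tfrac1{36}q+163522,\\
e_{20}&=9q+4e_{01}-342\cdot2540&&=\tfrac{29}3q-289560,\\
e_{21}&=9e_{01}+4e_{02}-272\cdot2776-24\cdot2540&&=\tfrac{29}{18}q+1141076,\\
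e_{30}&=3e_{20}+2(9e_{01}-306\cdot7620)&&=32q-2926080,\\
e_{31}&=3e_{21}+2(9e_{02}-240\cdot8328-24\cdot7620)&&=\tfrac{16}3q+2003424,\\
e_{40}&=3e_{30}+3(2e_{21}-272\cdot19848)&&=\tfrac{317}3q-18127752,\\
e_{50}&=3e_{40}+4(e_{31}-240\cdot33888)&&=\tfrac{1015}3(q-233208).
\end{alignat*}
As $e_{50}=0$, we obtain $q_{21}=233208$, and theorem~\ref{main} is
proved.

\section{The general case}

\begin{prop}
The relations \eqref{ends}, \eqref{R1}, \eqref{R2} and the value $q_9=3$
determine $q_{4n-3}$ for every $n\ge4$.
\end{prop}

\begin{proof}
Suppose that $e_{n-1}(k,b)$ is known for $k+2b\le n-3$, as it is when
$n=4$. Since $n-2\le2n-6$, we may apply first \eqref{R1} and then
\eqref{R2} to write each $e_n(k,b)$ with $k+2b\le n-1$ as an affine
function of $q_{4n-3}$. In both relations the term $e_n(0,b)$ or
$e_n(k,b)$ on the right has a positive coefficient, and the coefficient
$k(n-1-k)$ is nonnegative. So all these functions have positive slope. The
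equation $e_n(n-1,0)=0$ thus determines $q_{4n-3}$, and with it the values
needed for the next step.
\end{proof}

For example, the step $n=7$ gives $q_{25}=35825553$.

\end{document}
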